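\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title[Fractional clique decompositions: a short proof]{Fractional Clique Decompositions in Random Hypergraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Joos and Smith that, for all $k \ge 2$ and $r \ge k+1$, the random hypergraph $G^{(k)}(n,p)$ has a fractional $K_r^{(k)}$-decomposition with high probability once $p \ge n^{-(r-k)/(\binom{r}{k}-1)+o(1)}$.
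The factor $n^{o(1)}$ which our proof requires is polylogarithmic.

We repeatedly correct the uniform weighting by one fixed linear map, a right inverse of the inclusion matrix of the \emph{complete} hypergraph.
The resulting error matrix has mean zero, and convergence follows from a single moment estimate and Markov's inequality.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

When can the edges of a $k$-uniform hypergraph (\emph{$k$-graph}) be partitioned into copies of $K_r^{(k)}$, the complete $k$-graph on $r$ vertices?
For large complete hosts, this is the existence problem for designs, solved by Kirkman~\cite{Kirkman} for triangles, by Wilson~\cite{Wilson} for graphs, and by Keevash~\cite{Keevash} in general.
For other hosts, much depends on the linear relaxation.
A \emph{fractional $K_r^{(k)}$-decomposition} of a $k$-graph $G$ gives non-negative weights to the copies of $K_r^{(k)}$ in $G$ so that the copies through any one edge have total weight $1$.
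In dense graphs, fractional decompositions can be converted into integral ones~\cite{HR,BKLO}, and this route has led to the proof of Nash-Williams' conjecture by Delcourt and Postle~\cite{DP}.

We are concerned with the random $k$-graph $G^{(k)}(n,p)$, in which each $k$-subset of $[n] \coloneqq \{1,\ldots,n\}$ is an edge independently with probability $p$.
Write
$$ q \coloneqq \binom{r}{k} \quad \text{and} \quad p_0 \coloneqq n^{-\frac{r-k}{q-1}}. $$
A given edge is expected to lie in $\Theta((p/p_0)^{q-1})$ cliques, so $p_0$ is the natural barrier for a fractional decomposition.
Yuster~\cite{Yuster} asked for the threshold in the case of triangles, where $p_0 = n^{-1/2}$.
In this case, Delcourt, Kelly, and Postle~\cite{DKP} reached $p = n^{-1/3+o(1)}$, and Mahabaduge and Simkin~\cite{MS} reached $p = n^{-4/11+o(1)}$.
Joos and Smith~\cite{JS} then found the correct exponent for all $k$ and $r$.

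\begin{theorem}[Joos and Smith~\cite{JS}] \label{thm:JS}
Fix integers $r > k \ge 2$ and a real $\eps > 0$.
If $p \ge n^{\eps} p_0$, then $G^{(k)}(n,p)$ has a fractional $K_r^{(k)}$-decomposition with probability tending to $1$ as $n \to \infty$.
\end{theorem}

We know of two proofs.
Joos and Smith analyse a nested process which redistributes discrepancies at sets of every size up to $k$.
They use a Ramsey-type argument to find well-behaved segments in paths of cliques, and polynomial concentration to count these segments.
Independently, Tran~\cite{Tran} proved the stronger result that $p \ge C (\log n)^{1/(q-1)} p_0$ suffices, even for random subhypergraphs of hosts with large minimum codegree.
His proof rescales the weights non-linearly, and combines spectral estimates, stability under resampling, and concentration inequalities.

Our contribution is a much simpler proof of Theorem~\ref{thm:JS}.
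It is self-contained, it needs neither eigenvalues nor any concentration inequality beyond Markov's, and it gives the following quantitative form.

\begin{theorem} \label{thm:main}
For all integers $r > k \ge 2$, there exists $C$ such that the following holds for every $n \ge r+k$ and every even $m \ge 2$.
If $C m^{4(r-k)} p_0 \le p \le 1$, then $G^{(k)}(n,p)$ has a fractional $K_r^{(k)}$-decomposition with probability at least $1 - 2n^{2k} 2^{-m}$.
\end{theorem}

Theorem~\ref{thm:JS} follows by taking $m \coloneqq 2\lceil 2k \log_2 n \rceil$, since then $2n^{2k}2^{-m} \le 2n^{-2k}$, and $C m^{4(r-k)} = O((\log n)^{4(r-k)})$ is at most $n^{\eps}$ for large $n$.

Several ingredients of the proof come from earlier work.
As in~\cite{MS,JS}, we correct a uniform weighting iteratively, and obtain non-negativity by bounding the sum of all corrections.
Our corrections use a right inverse of an inclusion matrix.
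The existence of such inverses goes back to Gottlieb~\cite{Gottlieb}, and in dense hypergraphs they underlie both the perturbation argument of Dukes~\cite{Dukes} and the edge gadgets of Barber, K\"uhn, Lo, Montgomery, and Osthus~\cite{BKLMO}.
Our moment calculation uses the familiar cancellation from the trace method for random matrices (see~\cite{FK}), and Cand\`es and Tao~\cite{CT} bound the terms of a Neumann series by moments in a similar spirit in their work on matrix completion.

The simplification comes from two choices.
We use the inverse belonging to the complete hypergraph, without adapting it to the random edges, and we impose an equation at \emph{every} $k$-set, whether or not it is an edge.
Together, these make the error matrix of the process exactly centred.

We define the process next, and explain informally in Section~\ref{sect:overview} why it works.
Section~\ref{sect:convergence} contains the deterministic part of the proof, and Section~\ref{sect:random} the probabilistic part.

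\subsection{The algorithm} \label{sect:algorithm}

Fix $r > k \ge 2$ and $n \ge r+k$.
Write $\cE \coloneqq \binom{[n]}{k}$ and $\cK \coloneqq \binom{[n]}{r}$, and let $\Delta \coloneqq \binom{n-k}{r-k}$ be the number of $r$-sets containing a given $k$-set.
The \emph{inclusion matrix} $W \in \mathbb{R}^{\cE \times \cK}$ has $W(e,K) \coloneqq 1$ if $e \subseteq K$, and $W(e,K) \coloneqq 0$ otherwise.
We write $\one$ for an all-ones vector, $\norm{v}$ for the largest absolute value of an entry of a vector $v$, and $\norm{M} \coloneqq \max_x \sum_y |M(x,y)|$ for a matrix $M$, so that $\norm{Mv} \le \norm{M} \norm{v}$.
The following standard lemma is proved in Section~\ref{sect:inverse}.

\begin{lemma} \label{lem:inverse}
There exist $\beta \ge 1$, depending only on $k$ and $r$, and $B \in \mathbb{R}^{\cK \times \cE}$ such that
$$ WB = I, \quad B\one = \one/\Delta, \quad \text{and} \quad \norm{B} \le \beta/\Delta. $$
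\end{lemma}

Fix such $\beta$ and $B$ from now on.
Let $G$ be a $k$-graph on $[n]$ and let $p \in (0,1]$.
For $F \subseteq \cE$, set $\nu(F) \coloneqq p^{-|F|}$ if $F \subseteq E(G)$, and $\nu(F) \coloneqq 0$ otherwise.
For $e \in \cE$ and $e \subseteq K \in \cK$, write $F(e,K) \coloneqq \binom{K}{k} \setminus \{e\}$.
Define $A \in \mathbb{R}^{\cE \times \cK}$ by
$$ A(e,K) \coloneqq \begin{cases} \nu(F(e,K)), & e \subseteq K; \\ 0, & \text{otherwise.} \end{cases} $$
If $e$ is an edge of $G$, then $A(e,K)$ equals $p^{1-q}$ when $K$ spans a clique containing $e$, and vanishes otherwise.
Hence, if $w \in \mathbb{R}^{\cK}$ is non-negative and $Aw = \one$, then giving weight $p^{1-q} w(K)$ to each clique $K$ of $G$ yields a fractional $K_r^{(k)}$-decomposition.

To find such a vector $w$, we set
$$ w_0 \coloneqq 0 \quad \text{and} \quad w_{t+1} \coloneqq w_t + B(\one - Aw_t) \quad \text{for } t \ge 0. $$
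Note that $w_1 = \one/\Delta$ is uniform.
The process is governed by the \emph{error matrix}
\begin{equation} \label{eqn:X}
X \coloneqq I - AB = (W-A)B \in \mathbb{R}^{\cE \times \cE}.
\end{equation}
Given $m \ge 1$, say that $G$ is \emph{$(p,m)$-contracting} if
\begin{enumerate}[(C1)]
\item $\norm{X^t \one} \le (4\beta)^{-t}$ for every $t \in [m]$; \label{cond:1}
\item $\norm{X^m} \le 1/2$. \label{cond:2}
\end{enumerate}

\begin{lemma} \label{lem:convergence}
If $G$ is $(p,m)$-contracting, then $(w_t)_{t \ge 0}$ converges to a non-negative vector $w$ with $Aw = \one$.
In particular, $G$ has a fractional $K_r^{(k)}$-decomposition.
\end{lemma}

\subsection*{Notation}
Constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $k$ and $r$.
The letters $e,f,g$ denote members of $\cE$, and $K$ denotes a member of $\cK$.
None of these is assumed to be present in $G$.

\section{Proof overview} \label{sect:overview}

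This section is informal, and is not used in the proof.

\textbf{The idea:}
In the complete hypergraph, $B$ removes any discrepancy in one step.
In $G^{(k)}(n,p)$, the same correction turns a discrepancy $\xi$ into $X\xi$.
Since $\mathbb{E}[A] = W$ and $B$ is deterministic, we have $\mathbb{E}[X] = 0$, so we may hope that $X$ is small.

\textbf{Problem:}
The norm of $X$ is not small.
For example, in the case of triangles with $p = o(1)$, it sends the indicator vector of $E(G)$ to approximately $-2 \cdot \one$.
We can expect cancellation in $Xv$ when $v$ is fixed in advance, but the discrepancies in our process depend on $G$.

\textbf{Solution:}
We estimate $X^t v$ directly for fixed $v$.
Its moments are sums over sequences of cliques, with one centred factor for each clique.
A term vanishes unless each factor shares a random variable with another factor, so a surviving term with $N$ factors has at least $N/2$ repeated $k$-sets.
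Each repetition costs a factor $1/p$, while the scarcity of overlapping cliques pays for a factor $1/p_0$.
Thus we gain about $(p_0/p)^{N/2}$, and the entries of $X^t v$ decay geometrically in $t$.
Once $t$ is large enough, every entry of $X^t$ is much smaller than $n^{-k}$.
Then $X^t$ contracts \emph{all} vectors, including those which depend on $G$.

\section{Convergence in contracting hypergraphs} \label{sect:convergence}

\subsection{The right inverse} \label{sect:inverse}

By symmetry, finding $B$ reduces to solving a triangular system; a similar reduction is used in~\cite{DLP}.

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
We take $B(K,f) \coloneqq b_{|K \cap f|}$ for suitable reals $b_0, \ldots, b_k$.
Suppose $|e \cap f| = j$.
An $r$-set $K \supseteq e$ with $|K \cap f| = i$ consists of $e$, together with $i-j$ vertices of $f \setminus e$ and $r-k-i+j$ vertices outside $e \cup f$.
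Hence $WB = I$ holds provided that
$$ \sum_{i=j}^{k} \binom{k-j}{i-j} \binom{n-2k+j}{r-k-i+j} b_i = \begin{cases} 1, & j = k; \\ 0, & 0 \le j < k, \end{cases} $$
where a binomial coefficient with negative lower entry is zero.
In the equation indexed by $j$, the coefficient of $b_j$ is $\binom{n-2k+j}{r-k} = \Theta(n^{r-k})$, which is non-zero as $n \ge r+k$, and the coefficient of $b_i$ is $O(n^{r-k-i+j})$.
We may therefore solve for $b_k, \ldots, b_0$ in turn.
This gives $b_k = 1/\Delta = O(n^{k-r})$ and, by downward induction on $j$,
$$ |b_j| = O(n^{k-r}) \sum_{i > j} n^{r-k-i+j} \cdot n^{i-r} = O(n^{j-r}). $$
Each $K$ meets $O(n^{k-j})$ sets $f$ in exactly $j$ vertices, so $\norm{B} = O(n^{k-r}) = O(1/\Delta)$.
Finally, all rows of $B$ have the same sum $\sigma$, and $\one = WB\one = \sigma \Delta \one$ shows that $\sigma = 1/\Delta$.
\end{proof}

\subsection{Proof of convergence}

The remaining deterministic step is to sum a geometric series.

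\begin{proof}[Proof of Lemma~\ref{lem:convergence}]
We have $\one - Aw_{t+1} = X(\one - Aw_t)$, so $\one - Aw_t = X^t \one$ and $w_{t+1} - w_t = BX^t\one$ for all $t \ge 0$.
Writing each $t \ge 1$ as $am + b$ with $a \ge 0$ and $b \in [m]$, we obtain from \ref{cond:1} and \ref{cond:2} that
$$ \sum_{t \ge 1} \norm{X^t \one} \le \sum_{a \ge 0} 2^{-a} \sum_{b=1}^{m} (4\beta)^{-b} \le \frac{2}{4\beta - 1} \le \frac{1}{\beta}. $$
As $\norm{B} \le \beta/\Delta$, the sequence $(w_t)$ converges to some $w$ with $\norm{w - w_1} \le 1/\Delta$.
Since $w_1 = \one/\Delta$, the vector $w$ is non-negative, and since $X^t \one \to 0$, we have $Aw = \one$.
\end{proof}

\section{Random hypergraphs are contracting} \label{sect:random}

Throughout this section, let $G \sim G^{(k)}(n,p)$ with $p_0 \le p \le 1$.
The only property of $G$ that we need is the following moment estimate, in which $C_0 \coloneqq 2\beta r^{2(r-k)+1}$.

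\begin{lemma} \label{lem:moment}
Let $t \ge 1$, let $m \ge 2$ be even, and let $v \in \mathbb{R}^{\cE}$ be a deterministic vector with $\norm{v} \le 1$.
Then, for every $e \in \cE$,
$$ \mathbb{E}\big[ (X^t v)(e)^m \big] \le \Big( C_0 (tm)^{r-k} \sqrt{p_0/p} \Big)^{tm}. $$
\end{lemma}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C \coloneqq (8\beta C_0)^2$.
We may assume that $2^m \ge n^{2k}$, since otherwise there is nothing to prove.
For $t \in [m]$, the bound in Lemma~\ref{lem:moment} is at most $(C_0/\sqrt{C})^{tm} = (8\beta)^{-tm}$, so Markov's inequality gives
$$ \mathbb{P}\big[ |(X^t v)(e)| > (4\beta)^{-t} \big] \le 2^{-tm}. $$
We take a union bound over all $t \in [m]$, all $e \in \cE$, and all $v$ which are either $\one$ or a standard basis vector.
There are $|\cE|(|\cE|+1) \le n^{2k}$ pairs $(e,v)$, and $\sum_{t \ge 1} 2^{-tm} \le 2 \cdot 2^{-m}$.
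Thus, with probability at least $1 - 2n^{2k}2^{-m}$, none of these events occurs.

In this case, the choice $v = \one$ gives \ref{cond:1}.
The basis vectors show that every entry of $X^m$ has absolute value at most $4^{-m}$, so $\norm{X^m} \le n^k 4^{-m} \le 1/2$, which is \ref{cond:2}.
Lemma~\ref{lem:convergence} now completes the proof.
\end{proof}

\subsection{Simple observations}

Our first observation records the gain from centring.

\begin{fact} \label{fact:cancel}
Let $F_1, \ldots, F_N \subseteq \cE$, and write $a_i \coloneqq |F_i \cap (F_1 \cup \cdots \cup F_{i-1})|$.
Then
$$ \bigg| \mathbb{E} \prod_{i=1}^{N} \big(1 - \nu(F_i)\big) \bigg| \le \Big( \frac{4p_0}{p} \Big)^{N/2} \prod_{i=1}^{N} p_0^{-a_i}. $$
\end{fact}

\begin{proof}
If some $F_i$ is disjoint from all the others, then the factor $1 - \nu(F_i)$ has mean zero and is independent of the remaining factors, so the left-hand side vanishes.
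Otherwise, let $\mu(g)$ be the number of indices $i$ with $g \in F_i$.
Every $F_i$ contains some $g$ with $\mu(g) \ge 2$, so
$$ a \coloneqq \sum_{i=1}^{N} a_i = \sum_{g \colon \mu(g) \ge 2} (\mu(g) - 1) \ge \frac{1}{2} \sum_{g \colon \mu(g) \ge 2} \mu(g) \ge \frac{N}{2}. $$
Expand the product into $2^N$ terms $\pm \prod_{i \in J} \nu(F_i)$ with $J \subseteq [N]$.
The expectation of $\prod_{i \in J} \nu(F_i)$ is $p^{-a(J)}$, where $a(J) \coloneqq \sum_{i \in J} |F_i| - |\bigcup_{i \in J} F_i| \le a$.
Hence the left-hand side is at most $2^N p^{-a} = 2^N (p_0/p)^a p_0^{-a}$, and $(p_0/p)^a \le (p_0/p)^{N/2}$.
\end{proof}

The second observation shows that overlapping cliques are rare enough to pay for the factors $p_0^{-a_i}$.
It is the only place where the exponent in $p_0$ matters.

\begin{fact} \label{fact:count}
Let $e \in \cE$ and $e \subseteq U \subseteq [n]$.
Then
$$ \sum_{K \supseteq e} p_0^{1 - \binom{|K \cap U|}{k}} \le r |U|^{r-k} n^{r-k}. $$
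\end{fact}

\begin{proof}
Let $k \le s \le r$.
The sequence $\binom{s}{k}$ is convex in $s$, so $\binom{s}{k} - 1 \le \frac{s-k}{r-k}(q-1)$, and thus $p_0^{1-\binom{s}{k}} \le n^{s-k}$.
At most $|U|^{s-k} n^{r-s}$ sets $K \supseteq e$ have $|K \cap U| = s$, so together they contribute at most $|U|^{r-k} n^{r-k}$.
There are at most $r$ values of $s$.
\end{proof}

\subsection{Proof of the moment estimate}

It remains to expand the moment and to sum over one clique at a time.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By \eqref{eqn:X}, for every $g \in \cE$ and $u \in \mathbb{R}^{\cE}$, we have
$$ (Xu)(g) = \sum_{K \supseteq g} \sum_{f \in \cE} \big(1 - \nu(F(g,K))\big) B(K,f) u(f). $$
Write $N \coloneqq tm$.
Applying this identity $t$ times and multiplying $m$ copies of the result, we obtain
\begin{equation} \label{eqn:expand}
(X^t v)(e)^m = \sum \; \prod_{i=1}^{N} \Big[ \big(1 - \nu(F_i)\big) B(K_i,f_i) \Big] \prod_{j=1}^{m} v(f_{jt}).
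\end{equation}
Here the sum is over all sequences of pairs $(K_1,f_1), \ldots, (K_N,f_N) \in \cK \times \cE$ with $K_i \supseteq e_i$ for every $i \in [N]$, where
$$ e_i \coloneqq \begin{cases} e, & t \text{ divides } i-1; \\ f_{i-1}, & \text{otherwise,} \end{cases} \qquad \text{and} \qquad F_i \coloneqq F(e_i,K_i). $$
The range of summation does not depend on $G$, and the only random quantities in \eqref{eqn:expand} are the $\nu(F_i)$.

Given such a sequence, let $U_i \coloneqq e_i \cup K_1 \cup \cdots \cup K_{i-1}$.
Then $|U_i| \le rN$, and both $e_i$ and $U_i$ are determined by the first $i-1$ pairs.
The set $e_i$ and all members of $F_i \cap (F_1 \cup \cdots \cup F_{i-1})$ are $k$-subsets of $K_i \cap U_i$, and $e_i \notin F_i$.
In the notation of Fact~\ref{fact:cancel}, this means that $a_i \le \binom{|K_i \cap U_i|}{k} - 1$.
Taking expectations in \eqref{eqn:expand}, and using Fact~\ref{fact:cancel} and $\norm{v} \le 1$, we deduce that
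\begin{equation} \label{eqn:bound}
\mathbb{E}\big[ (X^t v)(e)^m \big] \le \Big( \frac{4p_0}{p} \Big)^{N/2} \sum \; \prod_{i=1}^{N} \Big[ p_0^{1 - \binom{|K_i \cap U_i|}{k}} |B(K_i,f_i)| \Big].
\end{equation}

The $i$th factor of this product depends only on the first $i$ pairs.
For any choice of the first $i-1$ pairs, Lemma~\ref{lem:inverse} and Fact~\ref{fact:count} show that its sum over $f_i \in \cE$ and $K_i \supseteq e_i$ is at most
$$ \frac{\beta}{\Delta} \cdot r (rN)^{r-k} n^{r-k} \le \frac{C_0}{2} N^{r-k}, $$
where we used that $\Delta \ge \big(\frac{n-k}{r-k}\big)^{r-k} \ge (n/r)^{r-k}$.
Summing out the pairs in the order $i = N, \ldots, 1$, we conclude that the right-hand side of \eqref{eqn:bound} is at most $\big( C_0 N^{r-k} \sqrt{p_0/p} \big)^N$, as required.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} requires $p/p_0$ to be of order at least $(\log n)^{4(r-k)}$, whereas the correct order is $(\log n)^{1/(q-1)}$, by Tran's theorem~\cite{Tran}.
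We have not tried to optimise our exponent, and the factor $|U|^{r-k}$ in Fact~\ref{fact:count} is plainly wasteful.
It would be interesting to know whether a more careful count in \eqref{eqn:expand} gives an equally short proof of the optimal order.

The sharp threshold is conjectured in~\cite{MS,JS} to coincide with that for every edge to lie in a clique.
This seems to require a change in the method.
Our system $Aw = \one$ can only be solved if every $k$-set, including every non-edge, would lie in a clique once added to $G$, and this is a stronger demand.

\section*{AI declaration}

The proof and the text of this paper were produced by an AI system.
The ideas known to come from earlier work are credited in Sections~\ref{sect:intro} and~\ref{sect:inverse}.

\end{document}
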